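# Chiral differential operators over arbitrary homogeneous varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

Algebras of *chiral differential operators* (cdo's) are sheaves of vertex algebras over a smooth variety $X$. They go back to [MSV] and [BD], and the gerbe $\mathfrak Diff^{ch}_X$ which they form is described in [GII]. In [GMS], Gorbounov, Malikov and Schechtman examined this gerbe for an affine group $G$ and, when $G$ is simple, for its quotients by unipotent and parabolic subgroups. Here we treat all homogeneous varieties over $\mathbb C$. We keep the definitions of [GMS], which is quoted from its arXiv version, and write $\mathrm{CDO}(X)$ for the set of isomorphism classes of cdo's over $X$.

Let $G$ be a connected algebraic group, possibly not affine, and $H$ a closed affine subgroup, possibly disconnected. Put $X=G/H$. Stabilizers of faithful actions are affine, so every homogeneous variety has this form. Denote by $\kappa_{\mathfrak a}$ the Killing form of a Lie algebra $\mathfrak a$, and set
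$$\mathrm{Lev}(G,H)=\{k\in (S^2\mathfrak g^*)^G:\ k|_{\mathfrak h}=-\kappa_{\mathfrak h}\}.\tag{I1}$$

First, existence turns out to be a purely topological question (Theorem 3.2):
$$\mathrm{CDO}(X)\neq\emptyset\iff p_1(X)=0\ \text{ in } H^4(X;\mathbb C).\tag{I2}$$
For semisimple $G$ this happens if and only if $\mathrm{Lev}(G,H)\ne\emptyset$.

Second, every cdo over $X$ is a BRST reduction. More precisely, reduction is an equivalence from the groupoid of cdo's over $G$ equipped with a chiral moment map for $H$ to $\Gamma(X;\mathfrak Diff^{ch}_X)$ (Corollary 3.5). The standard moment map gives an algebra $\mathcal D_{X;k}$ for each $k\in\mathrm{Lev}(G,H)$. These are exactly the cdo's on which the action of $\mathfrak g$ lifts to a Kac–Moody action (Theorem 3.6).

Third, for semisimple $G$ and arbitrary $H$ there is a canonical bijection
$$\mathrm{Lev}(G,H)\times E(X)\ \xrightarrow{\ \sim\ }\ \mathrm{CDO}(X).\tag{I3}$$
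Here $E(X)$ is a $G$-module in which a nontrivial irreducible module $V^*$ has multiplicity
$$\dim H^1(H;V\otimes\mathfrak h^\perp)-\dim H^1(H;V).\tag{I4}$$
Theorem 4.2 also gives the invariants of $E(X)$, and versions for other affine groups. When $H$ contains a maximal unipotent subgroup, we find all the multiplicities in closed form (Theorem 5.5). For non-affine $G$ we do not compute $\mathrm{CDO}(X)$.

The factor $E(X)$ requires a correction to [GMS]. It is stated there, in (I5) and (4.6.3), that cdo's over $G/N$, with $N$ unipotent, are classified by the level alone. The argument rests on (4.3.1) of that paper, which disregards the higher coherent cohomology of a quasiaffine variety. In fact
$$\dim E(G/N)=\infty\quad\text{for every unipotent } N\neq 1\tag{I5}$$
(Theorem 5.2). What the level classifies is the cdo's with Kac–Moody symmetry.

Let us indicate the related work. The algebras over $G$ are also studied in [AG]. The closest later result known to us is [AFK], where the construction of [GMS] is extended to $G/[P,P]$ under a condition on the level. Theorem 3.2 shows that no cdo exists there unless some level meets this condition. The BRST construction is due to Feigin [F]. It was applied to principal bundles in the $C^\infty$ setting by Cheung [Ch], and to quotients of representations in [ADS]. Our vanishing argument is of the kind used in [AKM], and 2.6 adapts the reduction of Courant algebroids [BCG]. The use of the BGG resolution in §5 follows [LQ].

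## §1. Lifts of Lie algebra actions

*Recollections*

**1.1.** Let $\mathcal D$ be a cdo over a smooth variety $X$. Then $\mathcal D_0=\mathcal O_X$, and there is an exact sequence
$$0\to\Omega^1_X\to\mathcal D_1\xrightarrow{\sigma}\Theta_X\to0.$$
Since $\mathcal D$ is a vertex envelope, isomorphisms may be defined, and derivations compared, in weights $0$ and $1$.

For $u,v\in\mathcal D_1$ put $\langle u,v\rangle=u_{(1)}v$ and $[u,v]=u_{(0)}v$. The operator $u_{(0)}$ is a derivation of all products. It acts on functions, forms and symbols by the Lie derivative along $\sigma u$. For $f\in\mathcal O_X$ and $\omega\in\Omega^1_X$ we have ([GII], §§1, 2)
$$\langle u,\omega\rangle=\omega(\sigma u),\qquad [u,v]+[v,u]=d\langle u,v\rangle,\qquad \langle f_{(-1)}u,v\rangle=f\langle u,v\rangle-\sigma u(\sigma v(f)).\tag{1.1.1}$$

Giving order $0$ to functions and order $\le1$ to $\mathcal D_1$ defines the *order filtration*. It is finite in each weight, and the products $_{(n)}$ with $n\geq0$ lower the order by one. By the PBW theorem ([GII], 9.18; [BD], 3.9),
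$$\operatorname{gr}\mathcal D=\mathcal O(JT^*X),\tag{1.1.2}$$
where $J$ denotes the arc space.

**1.2.** Let $\eta$ be a closed $3$-form. The twist $\mathcal D\dotplus\eta$ has the same components of weights $0,1$ and the same operations on them, except that $\iota_{\sigma v}\iota_{\sigma u}\eta$ is added to $[u,v]$. The isomorphisms $\mathcal D\dotplus\eta'\to\mathcal D\dotplus\eta$ are the maps
$$e^\beta:\ u\mapsto u+\iota_{\sigma u}\beta,\qquad \beta\in\Omega^2,\quad d\beta=\eta'-\eta.$$
By gluing, one can twist by a Čech cocycle $c=(\eta_i,\beta_{ij})$. This makes $\mathrm{CDO}(X)$, if it is nonempty, a torsor under
$$\mathrm{Tw}(X):=H^3(X;\Omega_X^{\geq2}),$$
where $\Omega^p$ sits in degree $p$. The obstruction to the existence of a cdo maps to $p_1(X)=2ch_2(\Theta_X)\in H^4(X;\mathbb C)$. See [GII], §7, and [GMS], 4.1.1.

**1.3.** The *difference* $Q$ of two cdo's $\mathcal D',\mathcal D$ is the sheaf of pairs $(u',u)\in\mathcal D'_1\times\mathcal D_1$ with equal symbols, modulo the pairs $(\omega,\omega)$. Multiplication by functions and the bracket are componentwise, and the pairing is $\langle u',v'\rangle-\langle u,v\rangle$. This is an exact Courant algebroid [Br]. If $\mathcal D'=\mathcal D\dotplus\eta$, then $Q=\Theta\oplus\Omega^1$ with the natural pairing and
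$$[\xi+\alpha,\xi'+\alpha']=[\xi,\xi']+\mathrm{Lie}_\xi\alpha'-\iota_{\xi'}d\alpha+\iota_{\xi'}\iota_\xi\eta.\tag{1.3.1}$$

An isotropic $\mathcal O$-linear splitting $s:\Theta\to Q$ has a *curvature*, the closed $3$-form
$$\eta_s(\xi_1,\xi_2,\xi_3)=\langle[s\xi_1,s\xi_2],s\xi_3\rangle.$$
Isotropic splittings of curvature $\eta$ are precisely the graphs of isomorphisms $\mathcal D\dotplus\eta\to\mathcal D'$. Locally this is a restatement of 1.2.

*Two lemmas*

**1.4.** Let $x\mapsto x_X$ be a homomorphism from a Lie algebra $\mathfrak a$ to vector fields on $X$, and let $k$ be an invariant symmetric form on $\mathfrak a$. A *lift of level $k$* is a linear map $j:\mathfrak a\to\Gamma(X;\mathcal D_1)$ such that
$$\sigma j(x)=x_X,\qquad [j(x),j(y)]=j([x,y]),\qquad\langle j(x),j(y)\rangle=k(x,y).$$
It extends to a homomorphism from the affine vertex algebra $\mathcal V_{\mathfrak a;k}$.

**1.5. Lemma.** *Suppose that the symbols of $u,v\in\mathcal D_1$ vanish at a point $o$, with linear parts $A,B\in\operatorname{End}T_oX$. Then $\langle u,v\rangle(o)=-\operatorname{tr}AB$.*

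*Proof.* In étale coordinates write $u=\sum f_{p(-1)}u_p+\omega$, where $\sigma u_p=\partial_p$, and write $\sigma v=\sum g_q\partial_q$. All $f_p,g_q$ vanish at $o$. By (1.1.1), the value of $\langle u,v\rangle$ at $o$ is that of $-\sum\partial_p(g_q)\,\partial_q(f_p)$. $\triangle$

**1.6. Lemma.** *Suppose that the fields $x_X$ generate $\Theta_X$. Let $(\mathcal D,j)$ and $(\mathcal D',j')$ be cdo's with lifts of the same level. Then exactly one isomorphism $\mathcal D\to\mathcal D'$ takes $j$ to $j'$.*

*Proof.* The sections $q(x)=(j'(x),j(x))$ generate an isotropic $\mathcal O$-submodule $W\subset Q$ which maps onto $\Theta_X$. A $1$-form lying in $W$ is orthogonal to $W$, so it is zero. Thus $W$ is an isotropic splitting, and it is the only splitting containing all $q(x)$.

On $W$ the bracket is skew, so it obeys the Leibniz rule in both arguments. As $[q(x),q(y)]=q([x,y])$, the submodule $W$ is closed under the bracket. Its curvature is therefore zero, and 1.3 applies. $\triangle$

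*The case of a group*

**1.7.** For $x\in\mathfrak g$, let $x^L$ and $x^R$ be the vector fields on $G$ generating $g\mapsto ge^{tx}$ and $g\mapsto e^{-tx}g$. Fix $k\in(S^2\mathfrak g^*)^G$. Over each affine open subset of $G$, the construction of [GII], 1.11 (cf. [GMS], 1.7) gives a cdo with a lift $j_L$ of $x\mapsto x^L$ of level $k$. By 1.6 these glue to a cdo $\mathcal D_{G;k}$.

Again by 1.6, right translations lift uniquely to $\mathcal D_{G;k}$ so that $g\cdot j_L(x)=j_L(\mathrm{Ad}_gx)$. On the weight one component $\Omega^1_G\oplus(\mathcal O_G\otimes\mathfrak g)$ this is the obvious action. Hence $H$ acts rationally on the sections over $H$-stable affine open sets, and the differential of the action is $a\mapsto j_L(a)_{(0)}$.

**1.8.** We need the dual embedding of Feigin–Frenkel and Gaitsgory ([GMS], 2.5): *the map $x\mapsto x^R$ has a lift $j_R$ of level $k^o=-\kappa_{\mathfrak g}-k$ which commutes with $j_L$ and is fixed by right translations.* Here is a proof that covers non-affine groups.

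Let $j_R(y)$ be the unique section with symbol $y^R$ which is orthogonal to $j_L(\mathfrak g)$. By uniqueness it is fixed by right translations. The section $[j_L(x),j_R(y)]$ is orthogonal to $j_L(\mathfrak g)$ and has zero symbol, so it vanishes.

The commutant of $j_L(\mathfrak g)$ is thus a vertex subalgebra whose components of weights $0$ and $1$ are $\mathbb C$ and $j_R(\mathfrak g)$. So $j_R$ is a lift of some level $k'$. Lemma 1.5, applied at $1\in G$ to the sections $j_L(x)+j_R(x)$, gives $k+k'=-\kappa_{\mathfrak g}$.

## §2. BRST reduction along a principal bundle

**2.1.** Fix a Levi decomposition $H=L\ltimes U$, with $L$ reductive and $U$ unipotent. Let $\pi:Y\to X$ be any principal $H$-bundle over a smooth variety, locally trivial in the étale topology.

A *moment datum* $(\mathcal D,j)$ consists of:

(a) a cdo $\mathcal D$ over $Y$, with an action of $H$ on the sheaf of graded vertex algebras $\pi_*\mathcal D$ which extends the action on functions and is rational over affine open subsets of $X$;

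(b) an $H$-equivariant lift $j$ of $a\mapsto a_Y$ $(a\in\mathfrak h)$ of level $-\kappa_{\mathfrak h}$, such that $a\mapsto j(a)_{(0)}$ is the differential of the action.

Isomorphisms of moment data must respect the action and $j$.

**2.2.** Let $\mathcal F$ be the ghost algebra of [GMS], 3.1. It is generated by odd elements $\phi_a$ $(a\in\mathfrak h)$ of weight $1$ and by odd elements $\phi^*_i$ of weight $0$, dual to a basis $a_i$ of $\mathfrak h$. Let $c^{il}_p$ be the structure constants. The operator
$$\delta=\Big(\sum j(a_i)\phi_i^*-\tfrac12\sum c^{il}_p\,\phi_{a_p}\phi_i^*\phi_l^*\Big)_{(0)}$$
on $\pi_*\mathcal D\otimes\mathcal F$ has square zero ([GMS], 3.5). It commutes with $H$, and $[\delta,\phi_{a(0)}]$ is the action of $a$. Hence
$$C=\{v\in(\pi_*\mathcal D\otimes\mathcal F)^L:\ \phi_{a(0)}v=0\ \text{ for all } a\in\mathfrak l\}$$
is a $\delta$-stable sheaf of vertex subalgebras, graded by fermionic charge. Put $\mathrm{Red}(\mathcal D,j)=\mathcal H^0(C)$.

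**2.3. Theorem.** (i) *We have $\mathcal H^i(C)=0$ for $i\neq0$, and $\mathrm{Red}(\mathcal D,j)$ is a cdo over $X$.*

(ii) *If a moment datum exists, then $\mathrm{Red}$ is an equivalence from the groupoid of moment data to $\Gamma(X;\mathfrak Diff^{ch}_X)$.*

**2.4.** *Proof of* (i). Extend the order filtration by giving order $1$ to the $\phi$'s and order $0$ to the $\phi^*$'s. It is preserved by $\delta$ and is finite in each weight. Since $L$ is reductive,
$$\operatorname{gr}C=\big(\mathcal K\otimes\Lambda(\mathfrak h[t]/\mathfrak l)^*\big)^L,\qquad \mathcal K=\pi_*\mathcal O(JT^*Y)\otimes\Lambda(\partial^n\phi_{a_i}:n\geq0),$$
where the dual is the graded one. Only single contractions survive in $\operatorname{gr}\delta$. So $\operatorname{gr}\delta$ is the sum of the Koszul differential $\partial^n\phi_a\mapsto\partial^na_Y$ of $\mathcal K$ and the Chevalley differential of the pair $(\mathfrak h[t],L)$. This bicomplex is bounded in each weight.

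Over an affine open subset of $X$ we have $T^*Y\cong Z\times\mathfrak h^*$, where $Z=Y\times_XT^*X$ and the $a_Y$ are the linear functions on the second factor. Hence $\mathcal K$ is a resolution of $\pi_*\mathcal O(JZ)$, and $\operatorname{gr}C$ is quasi-isomorphic to
$$C^\bullet(\mathfrak h[t],L;\pi_*\mathcal O(JZ)).\tag{2.4.1}$$

We claim that (2.4.1) is a resolution of $\mathcal O(JT^*X)$. The complex is $\mathcal O(JT^*X)$-linear and commutes with étale base change on $X$, so we may assume $Y=X\times H$. It then becomes the tensor product of $\mathcal O(JT^*X)$ with the union of the de Rham complexes of the varieties $J_nH/L$. The jet group $J_nH$ is a semidirect product of $L$ and a unipotent group. So $J_nH/L$ is an affine space, and the claim follows.

Thus $\mathcal H^i(C)=0$ for $i\ne0$, and $\mathcal V=\mathcal H^0(C)$ satisfies $\operatorname{gr}\mathcal V=\mathcal O(JT^*X)$ as a differential algebra. In particular $\mathcal V_0=\mathcal O_X$, and $\mathcal V_1$ is an extension of $\Theta_X$ by $\Omega_X^1$.

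A cocycle of weight $1$ and charge $0$ has the form
$$v=u+\sum f_{il}\,\phi_{a_i}\phi^*_l,\qquad u\in\mathcal D_1,\quad f_{il}\in\mathcal O_Y.\tag{2.4.2}$$
Its image in $\Theta_X$ is the projection of $\sigma u$, and $v_{(0)}$ acts on $\mathcal O_X$ by this vector field. Hence the extended Lie algebroid of $\mathcal V$ is the standard one. The map to $\mathcal V$ from the envelope of its vertex algebroid is filtered. By (1.1.2) it induces an endomorphism of the differential algebra $\mathcal O(JT^*X)$ which fixes the generators $\mathcal O_X$ and $\Theta_X$. It is therefore an isomorphism.

**2.5.** *Proof of* (ii). Let $\eta$ be a closed $3$-form on an open subset of $X$. The form $\pi^*\eta$ is invariant and is killed by all $\iota_{a_Y}$. So the same action and the same $j$ define a moment datum on $\mathcal D\dotplus\pi^*\eta$, and the complex $C$ is unchanged in weights $\leq1$.

The bracket of two cocycles (2.4.2) with symbols $\xi,\xi'\in\Theta_X$ changes by $\pi^*(\iota_{\xi'}\iota_\xi\eta)$. Likewise $e^{\pi^*\beta}$ induces $e^\beta$. Consequently, for every Čech cocycle $c$,
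$$\mathrm{Red}(\mathcal D\dotplus\pi^*c,\,j)=\mathrm{Red}(\mathcal D,j)\dotplus c.\tag{2.5.1}$$
By 1.2, $\mathrm{Red}$ is essentially surjective.

**2.6.** Full faithfulness is a local question, so let $X$ be affine. Let $Q$ be the difference of two moment data $(\mathcal D',j')$ and $(\mathcal D,j)$, and put $q(a)=(j'(a),j(a))$. Then $\langle q(a),q(b)\rangle=0$, and $[q(a),\cdot\,]$ is the action of $a$ on $Q$.

Equivariant vector bundles on $Y$ descend to $X$, so exact sequences of them split. Choose an invariant decomposition $\xi=\xi^v+\xi^h$ of $\Theta_Y$ into vertical and horizontal parts. Choose an equivariant splitting $s_0:\Theta_Y\to Q$ with $s_0(a_Y)=q(a)$. Subtract from $s_0(\xi)$ the $1$-form
$$\zeta\mapsto\big\langle s_0\xi^h,\ s_0(\zeta^v+\tfrac12\zeta^h)\big\rangle.$$
The result is an equivariant isotropic splitting $s$ with $s(a_Y)=q(a)$.

By equivariance, $[s(a_Y),s\xi]=s[a_Y,\xi]$. So the curvature of $s$ is invariant and is killed by all $\iota_{a_Y}$. It equals $\pi^*\eta$ for a closed form $\eta$, and $s$ identifies $(\mathcal D',j')$ with $(\mathcal D\dotplus\pi^*\eta,j)$.

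Finally, an isomorphism $e^{\tilde\beta}:\mathcal D\dotplus\pi^*\eta\to\mathcal D$ respects the action and $j$ if and only if $\tilde\beta$ is invariant and is killed by all $\iota_{a_Y}$. This means that $\tilde\beta=\pi^*\beta$ with $d\beta=\eta$. The same forms $\beta$ parametrize the isomorphisms between the reductions. $\triangle$

## §3. Existence

**3.1.** From now on $\pi:G\to X=G/H$ is as in the Introduction. We shall use two classical facts.

(a) The trace forms $\operatorname{tr}_V(a)$ and $\operatorname{tr}_V(ab)$ of a finite dimensional rational $H^0$-module $V$ factor through $\mathfrak h/\mathfrak u=\mathfrak l$, since $U$ acts trivially on the composition factors. On the Lie algebra of a connected reductive group, trace forms span all invariant linear forms and all invariant symmetric bilinear forms.

(b) Let $L^0\subset\bar G$ be connected reductive groups. By Cartan's theorem [C], the kernel of the characteristic map $S(\mathfrak l^*)^{L^0}\to H^*(\bar G/L^0;\mathbb C)$ is the ideal generated by the restrictions of $S^{>0}(\bar{\mathfrak g}^*)^{\bar G}$. If $\bar G$ is semisimple, $H^3(\bar G/L^0;\mathbb C)$ embeds in $H^3(\bar G;\mathbb C)=(S^2\bar{\mathfrak g}^*)^{\bar G}$ as the space of forms $b$ with $b|_{\mathfrak l}=0$. Here $b$ corresponds to the invariant $3$-form $b([x,y],z)$.

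**3.2. Theorem.** *The following conditions are equivalent.*

(a) *There is a cdo over $X$.*

(b) *$p_1(X)=0$ in $H^4(X;\mathbb C)$.*

(c) *There are $k\in(S^2\mathfrak g^*)^G$, $\chi_s\in(\mathfrak g^*)^G$ and $\psi_s\in(\mathfrak h^*)^H$ such that*
$$-\kappa_{\mathfrak h}=k+\sum_s(\chi_s\otimes\psi_s+\psi_s\otimes\chi_s)\quad\text{on }\mathfrak h.\tag{3.2.1}$$

(d) *The bundle $G\to X$ admits a moment datum.*

The implication (a)$\Rightarrow$(b) is contained in 1.2, and (d)$\Rightarrow$(a) in 2.3.

**3.3.** *Proof of* (b)$\Rightarrow$(c). Let $G_{\rm aff}$ be the largest connected affine subgroup of $G$. It contains $H^0$. Choose a Levi subgroup $\bar G\subset G_{\rm aff}$ containing $L^0$.

The quotient of $G$ by its centre is affine, while $G/G_{\rm aff}$ is complete. So $\mathfrak g$ is the direct sum of $\mathfrak g_{\rm aff}$ and a central subalgebra. This gives a homomorphism $\mathfrak g\to\bar{\mathfrak g}$, whose restriction to $\mathfrak h$ comes from the algebraic homomorphism $H^0\to G_{\rm aff}\to\bar G$.

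The pullback of $\Theta_X$ to $\bar G/L^0$ is the homogeneous bundle with fibre $\mathfrak g/\mathfrak h$. Its class $2ch_2$ is the image, under the characteristic map, of the trace form $(\kappa_{\mathfrak g}-\kappa_{\mathfrak h})|_{\mathfrak l}$. By 3.1(b),
$$\kappa_{\mathfrak g}-\kappa_{\mathfrak h}=b+\sum_s(\chi_s\otimes\psi_s+\psi_s\otimes\chi_s)\quad\text{on }\mathfrak l,$$
with $b,\chi_s$ invariant forms on $\bar{\mathfrak g}$ and $\psi_s\in(\mathfrak l^*)^{L^0}$.

Pull back $b,\chi_s$ to $\mathfrak g$, and pull back $\psi_s$ along $\mathfrak h\to\mathfrak l$. By 3.1(a), every term of the identity, viewed on $\mathfrak h$, factors through $\mathfrak l$. So the identity holds on $\mathfrak h$. Averaging the $\psi_s$ over $H/H^0$ gives (3.2.1) with $k=b-\kappa_{\mathfrak g}$.

**3.4.** *Proof of* (c)$\Rightarrow$(d). Let $\omega_s$ be the bi-invariant $1$-form on $G$ defined by $\chi_s$. It is closed, so $\omega_{s(0)}$ vanishes in weights $0$ and $1$, and hence on all of $\mathcal D_{G;k}$. Keep the $H$-action of 1.7 and put
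$$j(a)=j_L(a)+\sum_s\psi_s(a)\,\omega_s .$$
This map is equivariant, and $j(a)_{(0)}=j_L(a)_{(0)}$. The forms $\omega_s$ are invariant and $\psi_s([a,b])=0$, so
$$[j(a),j(b)]=j_L([a,b])=j([a,b]).$$
Finally $\langle j(a),j(b)\rangle$ is the right hand side of (3.2.1). $\triangle$

**3.5. Corollary.** (i) *For every $G/H$, reduction is an equivalence between moment data over $G$ and cdo's over $G/H$.*

(ii) *If $\mathfrak h\subset[\mathfrak g,\mathfrak g]$, a cdo over $G/H$ exists if and only if $\mathrm{Lev}(G,H)\neq\emptyset$.*

Indeed, by 3.2 the two groupoids in (i) are either both empty or both nonempty, and 2.3 applies in the latter case. In (ii) the $\chi_s$ vanish on $\mathfrak h$.

For reductive $G$ the hypothesis of (ii) can always be arranged without changing $X$. It suffices to replace $G$ by the preimage of a subtorus of $G/[G,G]$ complementary to the image of $H^0$.

For $k\in\mathrm{Lev}(G,H)$ put
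$$\mathcal D_{X;k}=\mathrm{Red}(\mathcal D_{G;k},\,j_L|_{\mathfrak h}).$$
Let $x_X$ denote the projection of $x^R$ to $X$.

**3.6. Theorem.** *A cdo over $X$ with a lift of $x\mapsto x_X$ of level $k^o$ exists if and only if $k\in\mathrm{Lev}(G,H)$. Such a pair is unique up to a unique isomorphism, and its underlying cdo is $\mathcal D_{X;k}$.*

*Proof.* If a lift exists, Lemma 1.5 at the base point gives
$$k^o(a,b)=-\operatorname{tr}_{\mathfrak g/\mathfrak h}(\mathrm{ad}\,a\;\mathrm{ad}\,b)=\kappa_{\mathfrak h}(a,b)-\kappa_{\mathfrak g}(a,b)\qquad(a,b\in\mathfrak h).$$
This says that $k\in\mathrm{Lev}(G,H)$. Conversely, by 1.8 the elements $j_R(x)\otimes1$ are cocycles of $C$, and their classes form a lift of level $k^o$. Uniqueness is Lemma 1.6. $\triangle$

## §4. Classification

**4.1.** In this section $G$ is affine. Put
$$E(X)=\ker\big(\mathrm{Tw}(X)\to H^3(X;\mathbb C)\big)=\operatorname{coker}\big(H^2(X;\mathbb C)\to H^2(X;\Omega_X^{\leq1})\big).\tag{4.1.1}$$
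We write $H^q(H;V)$ for rational cohomology. By [Ho] it equals $H^q(\mathfrak h,L;V)=H^q(\mathfrak u;V)^L$, so it is finite dimensional when $V$ is. Let $\mathfrak h^\perp=(\mathfrak g/\mathfrak h)^*$.

A cocycle $\varphi:\mathfrak h\to\mathfrak g^*$ defines a symmetric form $\varphi(a)(b)+\varphi(b)(a)$ on $\mathfrak h$, and this form is zero for coboundaries. Put
$$E_0=\ker\big(H^1(H;\mathfrak g^*)\to S^2\mathfrak h^*\big).$$

**4.2. Theorem.** (i) *If $p_1(X)=0$, then $\mathrm{CDO}(X)$ is a torsor under an extension of $H^3(X;\mathbb C)$ by $E(X)$.*

(ii) *If $G$ is reductive and $\mathfrak h\subset[\mathfrak g,\mathfrak g]$, then as a $G$-module*
$$E(X)=E_0\ \oplus\ \bigoplus_{V\neq\mathbb C}V^*\otimes\frac{H^1(H;V\otimes\mathfrak h^\perp)}{H^1(H;V)}.\tag{4.2.1}$$
*The sum is over the nontrivial irreducible modules, and the denominator is embedded by the de Rham differential.*

(iii) *If $G$ is semisimple, the map $(k,e)\mapsto\mathcal D_{X;k}\dotplus e$ is a bijection $\mathrm{Lev}(G,H)\times E(X)\to\mathrm{CDO}(X)$.*

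**4.3.** *Proof of* (i). By 3.2 and 1.2, we must show that $\mathrm{Tw}(X)\to H^3(X;\mathbb C)$ is onto.

Let $T_H$ be a maximal torus of $H$, and let $B\supset T_H$ be a Borel subgroup of $G$. By the splitting principle, $H^*(X;\mathbb Q)$ embeds in $H^*(G/T_H;\mathbb Q)$. The variety $G/T_H$ is a bundle of affine spaces over a torus bundle over $G/B$. By the Gysin sequences, only Hodge types $(p,p)$ occur in its cohomology, and hence in that of $X$.

Since $X$ is smooth, the weights of $H^3(X)$ are at least $3$. So all of $H^3(X;\mathbb C)$ lies in the second step of the Hodge filtration. By [D], this step is the image of $H^3(\bar X;\Omega^{\geq2}(\log))$ for a normal crossing compactification $\bar X$. The latter map factors through $\mathrm{Tw}(X)$.

**4.4.** The variety $G/L$ is affine, and $p:G/L\to X$ is étale locally a product with the affine space $H/L$. So the direct image of the relative de Rham complex of $p$ is a resolution of $\mathcal O_X$.

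Let $F^i\subset\Omega^\bullet_{G/L}$ be the ideal generated by $p^*\Omega^i_X$. The preceding remark shows that $\Omega^\bullet_X\to p_*\Omega^\bullet_{G/L}$ is a filtered quasi-isomorphism. Hence $\mathrm{Tw}(X)=H^3\Gamma(G/L;F^2)$, and for every affine $G$
$$E(X)=\frac{\{\omega\in\Omega^2(G/L):\ d\omega\in F^2\}}{\{\text{closed }2\text{-forms}\}+F^2\Omega^2(G/L)}.\tag{4.4.1}$$
In particular all these spaces are rational $G$-modules.

**4.5.** *Proof of* (ii). Consider the exact sequence
$$H^1(X;\mathcal O)\xrightarrow{d}H^1(X;\Omega^1)\to H^2(X;\Omega^{\leq1})\to H^2(X;\mathcal O)\xrightarrow{d}H^2(X;\Omega^1).$$
For $x\in\mathfrak g$, the composition $\iota_{x_X}\circ d$ is the action of $x$ on $H^q(X;\mathcal O)$. So both maps $d$ are injective on nontrivial isotypic components. Also $G$ acts trivially on $H^2(X;\mathbb C)$. By (4.1.1), the nontrivial isotypic components of $E(X)$ are those of $H^1(X;\Omega^1)/H^1(X;\mathcal O)$. They are as in (4.2.1), because for any $H$-module $F$
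$$H^q(X;G\times^HF)=H^q(H;\mathbb C[G]\otimes F)=\bigoplus_VV^*\otimes H^q(H;V\otimes F).$$

For the invariants we use (4.4.1). An invariant $2$-form on $G/L$ is an element $\omega\in(\Lambda^2(\mathfrak g/\mathfrak l)^*)^L$. Its class modulo $F^2$ is recorded by the map
$$\varphi:\mathfrak h/\mathfrak l\to\mathfrak g^*,\qquad\varphi(a)=\omega(a,\cdot\,).$$
Since $L$ is reductive, we obtain in this way all $L$-equivariant maps for which $\varphi(a)(b)$ is skew on $\mathfrak h$. For $a,b\in\mathfrak h$ we have
$$d\omega(a,b,\cdot\,)=a\cdot\varphi(b)-b\cdot\varphi(a)-\varphi([a,b]).$$
So $d\omega\in F^2$ if and only if $\varphi$ is a cocycle.

The closed forms $\omega$ are the sums $d\xi+\omega_0$ with $\xi\in(\mathfrak g^*)^L$ and $\omega_0\in\Lambda^2(\mathfrak g/[\mathfrak g,\mathfrak g])^*$. The forms $\omega_0$ give $\varphi=0$, and the forms $d\xi$ give exactly the coboundaries. Hence $E(X)^G=E_0$.

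**4.6.** *Proof of* (iii). If $\mathrm{Lev}(G,H)$ is empty, so is $\mathrm{CDO}(X)$, by 3.5. Otherwise fix $k\in\mathrm{Lev}(G,H)$. For any $k'\in\mathrm{Lev}(G,H)$ write $\mathcal D_{X;k'}\cong\mathcal D_{X;k}\dotplus c$. It suffices to show that sending $k'$ to the de Rham class of $c$ is a bijection $\mathrm{Lev}(G,H)\to H^3(X;\mathbb C)$.

Put $b=k-k'$. The two lifts of 3.6 give sections $q(x)$ of the difference, with
$$[q(x),q(y)]=q([x,y]),\qquad\langle q(x),q(y)\rangle=b(x,y).$$
In the charts (1.3.1) attached to $c$, write $q(x)=x_X+\alpha_i(x)$. The expressions $x^R+\pi^*\alpha_i(x)$ glue to sections $\tilde q(x)$ of the Courant algebroid over $G$ defined by $\pi^*c$. They satisfy the same relations.

Let $\theta_x$ be the $1$-form on $G$ with $\theta_x(y^R)=b(x,y)$. Then $s(x^R)=\tilde q(x)-\frac12\theta_x$ defines an isotropic splitting. Since
$$[\tilde q(x),\theta_y]=[\theta_x,\tilde q(y)]=\theta_{[x,y]},$$
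its curvature is $-\frac12b([x,y],z)$. So $\pi^*c$ has class $-\frac12b$ in $H^3(G;\mathbb C)$.

As $k'$ varies, $b$ runs once through the invariant forms vanishing on $\mathfrak h$. By 3.1(a), these are the invariant forms vanishing on $\mathfrak l$. On the other hand $H^3(X;\mathbb C)$ embeds in $H^3(G/L^0;\mathbb C)$, so by 3.1(b) the map $\pi^*$ embeds it in this same space of forms. The required bijectivity follows. $\triangle$

**4.7.** Let $G$ be semisimple. By 3.6 and 4.2(iii), the algebra $\mathcal D_{X;k}\dotplus e$ admits a lift of $\mathfrak g$ only when $e=0$. Since $G$ is affine, $\mathrm{Tw}(G)=H^3(G;\mathbb C)$, and so $\pi^*e=0$. By (2.5.1), all the algebras $\mathcal D_{X;k}\dotplus e$ are therefore reductions of the single algebra $\mathcal D_{G;k}$, taken with different moment data.

## §5. Unipotent and horospherical subgroups

In this section $G$ is semisimple.

*The unipotent case*

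**5.1. Example.** Let $X=SL_2/N=\mathbb C^2\setminus0$. The space $\mathrm{Tw}(X)=H^1(X;\Omega^2)$ has the basis
$$x^{-a}y^{-b}\,dx\wedge dy,\qquad a,b\geq1.$$
Gluing the standard cdo's over $\{x\ne0\}$ and $\{y\neq0\}$ by distinct linear combinations of these forms gives non-isomorphic cdo's. The level accounts only for $a=b=1$, the class considered in [W].

**5.2. Theorem.** *Suppose that $X$ is quasiaffine and that $H$ has a nontrivial homomorphism to $\mathbb G_a$. Then $\dim E(X)=\infty$. In particular this holds for every unipotent $H\neq1$.*

**5.3.** *Proof.* As $H$ is not reductive, $X$ is not affine, so $n=\dim X\geq2$. Let $A=\mathbb C[G]$. Choose a finite dimensional $G\times G$-stable subspace $A_1\ni1$ which generates $A$. Put
$$A_r=(A_1)^r,\qquad h_r=\dim H^1(H;A_r).$$
Each $A_r$ is a sum of Peter–Weyl blocks, and hence a direct summand of $A$. The numbers $h_r\leq\dim\mathfrak h\cdot\dim A_r$ grow at most polynomially.

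Let $H'$ be the kernel of $H\to\mathbb G_a$. Inflation embeds $H^1(\mathbb G_a;A_r^{H'})$ in $H^1(H;A_r)$. The former space is the cokernel of an endomorphism of $A_r^{H'}$ whose kernel is $A_r^H$. Since $X$ is quasiaffine, $A^H$ contains algebraically independent elements $f_1,\dots,f_n$. Hence, for some $\varepsilon>0$,
$$h_r\geq\dim A_r^H\geq\varepsilon r^n.\tag{5.3.1}$$

Choose $x_1,\dots,x_n\in\mathfrak g$ with $\Delta=\det(x_{p,X}f_q)\neq0$. The forms $df_q$ define an $H$-equivariant $A$-linear map $\alpha:A^{\oplus n}\to A\otimes\mathfrak h^\perp$. Contraction with the $x_{p,X}$, followed by the adjugate matrix, gives an equivariant map $\alpha'$ with $\alpha'\alpha=\Delta$. Fix $t$ such that $\Delta\in A_t$ and $\alpha(A_r^{\oplus n})\subset A_{r+t}\otimes\mathfrak h^\perp$ for all $r$. We claim that
$$\dim\ker\big(\Delta:H^1(H;A_r)\to H^1(H;A)\big)=O(r^{n-1}).\tag{5.3.2}$$

Let $z$ be an $A_r$-valued cocycle such that $\Delta z$ is the coboundary of $v\in A$. Projecting, we may take $v\in A_{r+t}$. Then $\bar v\in(A/\Delta A)^H$, and the connecting map sends $\bar v$ to the class of $z$.

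To bound the space of these $\bar v$, choose an affine scheme $W$ of finite type and a map $W\to G$ such that $W\to X$ is étale and surjective. By descent, $(A/\Delta A)^H$ embeds in $\mathcal O(W)/(\Delta)$. This is a finitely generated algebra of dimension less than $n$, so the image of $A_{r+t}$ in it has dimension $O(r^{n-1})$. This proves (5.3.2).

A class killed by $\alpha$ is killed by $\Delta$. Therefore
$$\dim H^1(H;A_{r+t}\otimes\mathfrak h^\perp)\geq n\,h_r-O(r^{n-1}).$$
If $E(X)$ were finite dimensional, (4.2.1) would bound the left hand side by $h_{r+t}+O(1)$. With (5.3.1) this gives $h_{r+t}\geq\frac32h_r$ for large $r$, which contradicts polynomial growth. $\triangle$

*The horospherical case*

**5.4.** We may assume that $G$ is simply connected. Fix a Borel subgroup $B=TN$, with simple roots $\alpha_i$, root vectors $e_i$, reflections $s_i$ and fundamental weights $\varpi_i$. Write $\lambda=\sum\lambda_i\varpi_i$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Identify $\mathfrak g^*$ with $\mathfrak g$, and $\mathfrak t^*$ with $\mathfrak t$, by the Killing form.

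A closed subgroup $H\supset N$ is the common kernel of a group $M$ of characters of a parabolic subgroup $P\supset B$. Let $I$ index the simple roots of the Levi subgroup of $P$. Put
$$\mathfrak a=\mathbb C M\ \subset\ \mathfrak z=\operatorname{span}(\varpi_j:j\notin I).$$
Then $\mathfrak h^\perp=\mathfrak a\oplus\mathfrak u\subset\mathfrak b$. The torus $P/H$, whose character group is $M$, acts on $X$ from the right. So
$$E(X)=\bigoplus_{\lambda\ \mathrm{dominant}}\ \bigoplus_{\mu\in M}\ (V_\lambda^*\otimes\mathbb C_\mu)^{\oplus e(\lambda,\mu)}.$$

**5.5. Theorem.** *We have $e(\lambda,0)=0$. For $\mu\in M\setminus0$ the multiplicities are as follows.*

(i) *If $\mu=\lambda$, then $e(\lambda,\mu)=\dim\ \mathfrak z\big/\big(\mathfrak a+\operatorname{span}(\varpi_j:\lambda_j>0)\big)$.*

(ii) *If $\mu=s_i\cdot\lambda$, then $e(\lambda,\mu)=\dim\big(\mathfrak a\cap\operatorname{span}(\varpi_j:j\neq i,\ \lambda_j>0)\big)$.*

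(iii) *If $\mu=s_i\lambda\neq\lambda$, then $e(\lambda,\mu)=1$.*

(iv) *If $\mu=s_i\cdot(\lambda+\gamma)$, where $\gamma\neq\alpha_i$ is a positive root and $V_{\lambda+\gamma}$ occurs in $V_\lambda\otimes\mathfrak g$, then $e(\lambda,\mu)=1$.*

*In all other cases $e(\lambda,\mu)=0$.*

The cases are disjoint. In (ii)–(iv), $i$ is the only index with $\mu_i<0$, and $\mu-s_i\cdot\lambda$ equals $0$, $\alpha_i$ and $s_i\gamma$ respectively.

**5.6.** *Proof.* The weight zero part of the direct image of $\Omega_X^{\leq1}$ on $G/P$ is an extension of $\mathcal O\otimes\mathfrak a[-1]$ by $\Omega^{\leq1}_{G/P}$. We have $H^1(G/P;\mathcal O)=0$, and $H^2(G/P;\mathbb C)$ maps onto $H^2(G/P;\Omega^{\leq1})$. So (4.1.1) gives $e(\lambda,0)=0$.

Let $\mu\ne0$. For a $P$-module $W$, the $\mu$-weight space of $H^q(H;W)$ is $H^q(P;W\otimes\mathbb C_{-\mu})=H^q(\mathfrak n;W)_\mu$. The first argument of 4.5, applied to the group $G\times P/H$, gives
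$$e(\lambda,\mu)=\dim H^1(\mathfrak n;V_\lambda\otimes\mathfrak h^\perp)_\mu-\dim H^1(\mathfrak n;V_\lambda)_\mu.\tag{5.6.1}$$
By Kostant's theorem [K], $H^1(\mathfrak n;V_\lambda)$ has a basis of cocycles $e_i^*\otimes v_{s_i\lambda}$, of weights $s_i\cdot\lambda$. Here $v_{s_i\lambda}$ is an extremal vector.

The BGG resolution [BGG] of $V_\lambda^*$ consists of free $U(\mathfrak n)$-modules with generators of weights $-w\cdot\lambda$. So for a $B$-module $F$, the space $H^q(\mathfrak n;V_\lambda\otimes F)_\mu$ is the cohomology of a complex, functorial in $F$, with terms
$$K^q(F)=\bigoplus_{\ell(w)=q}F_{\mu-w\cdot\lambda}.$$
Put $\nu=\mu-\lambda$, $m_j=\lambda_j+1$ and $\beta_j=\mu-s_j\cdot\lambda=\nu+m_j\alpha_j$. The first differential is
$$F_\nu\to\bigoplus_jF_{\beta_j},\qquad x\mapsto(e_j^{m_j}x)_j.\tag{5.6.2}$$

For $F=\mathfrak g$, the kernel of (5.6.2) gives the multiplicity of $V_\mu$ in $V_\lambda\otimes\mathfrak g$. Thus $V_\lambda$ occurs $\#\{j:\lambda_j>0\}$ times. For a root $\gamma$, the module $V_{\lambda+\gamma}$ occurs at most once, and it occurs if and only if no $\gamma+m_j\alpha_j$ is a root or zero.

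**5.7.** *Case* (i). Here $K^0(\mathfrak h^\perp)=\mathfrak a$, and $K^1(\mathfrak h^\perp)$ is spanned by the $e_j$ with $j\notin I$ and $\lambda_j=0$. The differential of $K(\mathfrak g)$ maps $\mathfrak z$ onto this span, with kernel $\operatorname{span}(\varpi_j:\lambda_j>0)$. So $K^1(\mathfrak h^\perp)$ consists of cocycles, and (i) follows.

**5.8.** *Case* (ii). Now $\nu=-m_i\alpha_i$ and $\beta_i=0$, while the other $\beta_j$ are not weights of $\mathfrak g$. So $K^0(\mathfrak b)=0$ and $K^1(\mathfrak b)=K^1(\mathfrak g)=\mathfrak t$. Let $Z\subset\mathfrak t$ be the space of cocycles. Then $H^1K(\mathfrak h^\perp)=\mathfrak a\cap Z$.

By Kostant's theorem, $\dim H^1K(\mathfrak g)=\#\{j:\lambda_j>0\}$. The coboundaries in $K^1(\mathfrak g)$ form a line if $\lambda_i=0$, and vanish otherwise. Hence $\dim Z=1+\#\{j\neq i:\lambda_j>0\}$. We claim that
$$Z=\mathbb C\mu\oplus\operatorname{span}(\varpi_j:j\neq i,\ \lambda_j>0).\tag{5.8.1}$$
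The sum is direct because $\mu_i\neq0$. So it suffices to show that the listed vectors lie in $Z$.

The inclusion $Z\subset\mathfrak t$ is the map $H^1K(\mathfrak b)\to H^1K(\mathfrak b/\mathfrak n)$. This is the $(\lambda,\mu)$-component of the map
$$H^1(G/N;\Omega^1)\to H^1(G/N;\mathcal O)\otimes\mathfrak t^*$$
given by contraction with the vector fields of the right $T$-action. If $z\in H^1(G/N;\mathcal O)$ has weight $\mu$, then $dz\mapsto z\otimes\mu$. So $\mu\in Z$.

Next let $j\neq i$ and $\lambda_j>0$. Take a function $f$ of weight $\varpi_j$ and a class $z'\in H^1(G/N;\mathcal O)$ of weight $\mu-\varpi_j=s_i\cdot(\lambda-\varpi_j)$. Then $z'df\mapsto z'f\otimes\varpi_j$. Some product $z'f$ is nonzero. Indeed, $s_i\varpi_j=\varpi_j$, so the Cartan projection takes $v_{s_i(\lambda-\varpi_j)}\otimes v_{\varpi_j}$ to $v_{s_i\lambda}$, and thus takes one Kostant cocycle to the other. So $\varpi_j\in Z$.

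As $\mu\in\mathfrak a$, formula (ii) follows from (5.8.1) and (5.6.1).

**5.9.** *The remaining cases.* Now $\nu$ and all $\beta_j$ are nonzero, and $e(\lambda,\mu)=\dim H^1K(\mathfrak h^\perp)$. We first show that $\mathfrak h^\perp$ may be replaced by $\mathfrak b$. The nonzero weights of $\mathfrak b/\mathfrak h^\perp$ are the positive roots of the Levi subgroup of $P$, and they are orthogonal to $\mu$.

If $\nu$ were a nonnegative combination of the $\alpha_l$, $l\in I$, we would get $0=(\mu,\nu)\geq(\nu,\nu)>0$. Suppose that $\beta_j$ is a positive root of the Levi subgroup. If $j\in I$, then $\nu=s_j\beta_j+\alpha_j$ is such a combination, which was just excluded. If $j\notin I$, then
$$0=(\mu,\beta_j)=(\lambda,\beta_j)-m_j(\alpha_j,\beta_j)+(\beta_j,\beta_j)>0,$$
again a contradiction. So $K(\mathfrak h^\perp)$ and $K(\mathfrak b)$ agree in degrees $0$ and $1$, and they have the same $H^1$.

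If no $\beta_j$ is a positive root, then $K^1(\mathfrak b)=0$, and $\mu$ is of neither type (iii) nor type (iv). Suppose that some $\beta_l$ is a positive root. Since $\beta_l-\beta_j=m_l\alpha_l-m_j\alpha_j$, no $\beta_j$ is a negative root. So $K^1(\mathfrak b)=K^1(\mathfrak g)$.

If $\nu$ is a negative root, then necessarily $\nu=-\alpha_l$ and $m_l=2$. In this case $K^0(\mathfrak b)=0$, and $K^1(\mathfrak b)=\mathbb Ce_l$ consists of coboundaries of $K(\mathfrak g)$. So $e(\lambda,\mu)=1$. This is type (iii) with $i=l$ and $\lambda_i=1$.

Otherwise $K^0(\mathfrak b)=K^0(\mathfrak g)$ as well, so $H^1K(\mathfrak b)=H^1K(\mathfrak g)$. By Kostant's theorem, this space is nonzero exactly when $\mu=s_i\cdot(\lambda+\gamma)$ with $V_{\lambda+\gamma}\subset V_\lambda\otimes\mathfrak g$. Then $s_i\gamma=\beta_i$ is a positive root, and the dimension is $1$. Either $\gamma\neq\alpha_i$ is positive, which is type (iv), or $\gamma=-\alpha_i$. The module $V_{\lambda-\alpha_i}$ occurs if and only if $\lambda_i\geq2$, and $s_i\cdot(\lambda-\alpha_i)=s_i\lambda$. This gives the rest of type (iii). $\triangle$

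**5.10. Corollary.** *Let $N$ be a maximal unipotent subgroup, and let $r$ be the rank of $G$. Then*
$$\mathrm{CDO}(G/N)\cong(S^2\mathfrak g^*)^G\times\bigoplus_\lambda(V_\lambda^*)^{\oplus\,(r\,a_\lambda+r\,b_\lambda-c_\lambda)}.$$
*Here $a_\lambda=\#\{j:\lambda_j>0\}$, while $b_\lambda$ (resp. $c_\lambda$) counts the positive (resp. simple) roots $\gamma$ with $V_{\lambda+\gamma}\subset V_\lambda\otimes\mathfrak g$.*

Indeed, every level lies in $\mathrm{Lev}(G,N)$, and $\mathfrak a=\mathfrak t$. The four cases of 5.5 contribute $0$, $(r-1)a_\lambda$, $a_\lambda$ and $rb_\lambda-c_\lambda$.

**5.11. Corollary.** *The space $E(G/[P,P])$ is zero if every vertex of the Dynkin diagram outside $I$ is joined to a vertex of $I$. Otherwise it is infinite dimensional.*

Indeed, here $\mathfrak a=\mathfrak z$, so case (i) contributes nothing. In cases (ii)–(iv) we have $\mu_i<0$, and $\mu$ is a dominant weight minus a positive multiple of $\alpha_i$. So $\mu\in M$ forces $i$ to lie outside $I$ and to have no neighbour in $I$. Conversely, for such an $i$, case (iii) applies to every $\lambda=m\varpi_i$ with $m\geq1$.
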